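\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The BMV theorem for non-Hermitian and multiple couplings]
{The Bessis-Moussa-Villani Theorem for \\ Non-Hermitian and Multiple Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stahl's theorem, formerly the Bessis-Moussa-Villani (BMV) conjecture, says that $\Tr e^{A+tB}$ is the Laplace transform of a positive measure when $A$ and $B$ are Hermitian. We remove the hypothesis that $B$ is Hermitian: for every complex matrix $B$, this function is the Laplace transform of a positive measure on the circle of radius $\|B\|$. The result comes from an inequality for accretive matrices. The same inequality gives (1) a single positive measure representing the coefficients of $\Tr[(A+tB)^m]$ of degree at most $m-2$, for all $m$, (2) a positive measure on a torus for any number of couplings, and (3) versions of these results in finite von Neumann algebras. For several Hermitian couplings, a Laplace representation need not exist. We show that a noncommutative Laplace representation always exists for two couplings and can fail for three.
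\end{abstract}
\maketitle

\section{Introduction}

Bessis, Moussa, and Villani \cite{BMV} asked whether the partition function of a quantum system, as a function of one linear coupling constant, is always that of a classical system. Their aim was to control a perturbation series by the methods of the moment problem. Stahl \cite{Stahl} answered the question; see also \cite{Eremenko}.

\begin{thm}[Stahl]\label{stahl}
If $A$ and $B$ are $n\times n$ Hermitian matrices, then there is a positive measure $\mu$ on $[\lambda_{\min}(B),\lambda_{\max}(B)]$ such that $\Tr e^{A+tB}=\int e^{tx}\,d\mu(x)$ for all $t\in\C$.
\end{thm}

Let $S_{m,k}(A,B)$ be the coefficient of $t^k$ in $(A+tB)^m$, called a \emph{Hurwitz product}. By a theorem of Lieb and Seiringer \cite{LS}, the conjecture is equivalent to the nonnegativity of $\Tr S_{m,k}(A,B)$ for positive semidefinite $A$ and $B$. Hillar \cite{Hillar} obtained several reductions of it in this form. Stahl's theorem has since been strengthened by Hein\"avaara \cite{Hei}, who constructed a tracial joint spectral measure for two Hermitian matrices, and refined further in \cite{DLV,RB}. It has been extended to operators on Hilbert space by Pradhan and Skripka \cite{PS}, and to finite von Neumann algebras by P\u aunescu, R\u adulescu, and Thom \cite{PRT}.

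All of these results concern a single Hermitian coupling. For three positive semidefinite letters, the polynomial statement is known to be false \cite{SW}. Our purpose is to find the positivity that survives when the coupling is not Hermitian, or when there are several couplings. Throughout, $\|\cdot\|$ is the operator norm, a \emph{contraction} has norm at most $1$, and $\T$ is the unit circle. Our main result is the following.

\begin{thm}\label{main}
Let $A$ be an $n\times n$ Hermitian matrix, and let $B$ be any $n\times n$ complex contraction. Then there is a unique positive measure $\mu$ on $\T$ such that
\[ \Tr e^{A+tB}=\int_{\T}e^{t\zeta}\,d\mu(\zeta),\qquad t\in\C. \]
\end{thm}

\begin{rem}
By scaling, the theorem applies to every $B$, with the circle of radius $\|B\|$. The choice $B=I$ shows that the radius cannot be reduced. Averaging Stahl's measures for the matrices $e^{-i\theta}B+e^{i\theta}B^*$ gives only a measure on the disc whose radius is twice the numerical radius of $B$, and this radius can be $2\|B\|$. One might expect from Theorem \ref{stahl} that the measure can be placed on the numerical range of $B$. This is false, even for normal $B$ (Proposition \ref{example}).
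\end{rem}

The moment methods that motivated the conjecture thus apply to arbitrary perturbations, with Toeplitz matrices in place of Hankel matrices.

\begin{cor}\label{toeplitz}
For $A$ and $B$ as in Theorem \ref{main}, write $\Tr e^{A+tB}=\sum_{k\ge0}m_kt^k/k!$ and set $m_{-k}=\overline{m_k}$. Then every matrix $(m_{j-k})_{j,k=0}^N$ is positive semidefinite, and every polynomial $f(z)=\sum c_kz^k$ satisfies
\[ \Bigl|\sum c_km_k\Bigr|\le \Tr e^A\cdot\max_{\T}|f|. \]
Moreover, for each $N$, the numbers $m_0,\ldots,m_N$ also arise from a pair of diagonal matrices, the first Hermitian and the second unitary.
\end{cor}

The next theorem is the polynomial form of the result. It is a counterpart of Hein\"avaara's measure, and it needs no sign condition on $A$.

\begin{thm}\label{hurwitz}
Let $A$ be Hermitian, let $B$ be a contraction, and let $J$ be the smallest interval containing $0$ and the spectrum of $A$. There is a positive measure $\nu$ on $J\times\T$, of mass $\frac12\Tr A^2$, such that
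\begin{equation}\label{hurwitzeq}
\Tr S_{m,k}(A,B)=m(m-1)\binom{m-2}{k}\int a^{m-k-2}\zeta^k\,d\nu(a,\zeta),\qquad 0\le k\le m-2.
\end{equation}
Equivalently, for all polynomials $f$ and all $t\in\C$,
\[ \Tr\bigl[f(A+tB)-f(tB)-Af'(tB)\bigr]=\int f''(a+t\zeta)\,d\nu(a,\zeta). \]
\end{thm}

The last identity is a trace formula of Koplienko's type \cite{Kop}. Its measure is positive and independent of $t$, although $tB$ need not be normal. When $A$ is positive semidefinite and $r\ge2$, the theorem says that the average traces of the words with $r$ letters $A$ and $k$ letters $B$, for $k=0,1,2,\ldots$, are the moments of a positive measure on $\T$.

Theorem \ref{main} is the case $d=1$ of a statement in any number of variables. We use multi-index notation, with $|\alpha|=\alpha_1+\cdots+\alpha_d$.

\begin{thm}\label{torus}
Let $A$ be Hermitian, and suppose that $\sum z_iB_i$ is a contraction whenever $|z_1|,\ldots,|z_d|\le1$. Then there is a positive measure $\sigma$ on $\T^d$ such that
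\[ \Tr e^{A+t_1B_1+\cdots+t_dB_d}=\sum_{\alpha}\frac{t^\alpha}{|\alpha|!}\int_{\T^d}\zeta^\alpha\,d\sigma(\zeta),\qquad t\in\C^d. \]
\end{thm}

By the Cauchy-Schwarz inequality, the hypothesis holds for positive semidefinite $B_i$ with $\sum B_i\le I$. For $d>1$, the formula is not a Laplace transform, which would have $\alpha_1!\cdots\alpha_d!$ in place of $|\alpha|!$. In fact, two commuting projections already rule out a positive Laplace measure on $\R^2$ (Proposition \ref{example}). One may still hope for a Laplace transform in which the coordinate functions are replaced by noncommuting operators. Our next two theorems determine the number of couplings for which this is possible.

\begin{thm}\label{two}
Let $A,B_1,B_2$ be $n\times n$ Hermitian matrices. There are bounded self-adjoint operators $X_1,X_2$ on a Hilbert space, and a vector $\xi$, such that
\[ \Tr e^{A+t_1B_1+t_2B_2}=\ip{e^{t_1X_1+t_2X_2}\xi}{\xi},\qquad t_1,t_2\in\C. \]
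They can be chosen so that $t_0I+t_1X_1+t_2X_2\ge0$ whenever the $t_i$ are real and $t_0I+t_1B_1+t_2B_2\ge0$.
\end{thm}

Let $E_{ij}$ denote the matrix units.

\begin{thm}\label{three}
Consider the $3\times3$ matrices
\[ A=-LE_{33},\quad B_1=E_{11},\quad B_2=E_{13}+E_{31},\quad B_3=E_{23}+E_{32}. \]
For all sufficiently large $L$, there are no bounded self-adjoint operators $X_1,X_2,X_3$ with $0\le X_1\le I$ and no vector $\xi$ such that
\[ \Tr e^{A+\sum t_iB_i}=\ip{e^{\sum t_iX_i}\xi}{\xi},\qquad t\in\R^3. \]
\end{thm}

In particular, there is in general no unital positive map $\Psi$ with $\Tr e^{A+B}=\ip{e^{\Psi(B)}\xi}{\xi}$ for all Hermitian $B$. We have not decided whether a representation for three couplings exists if no condition is placed on the spectra of the $X_i$.

None of the bounds in our positive results depends on $n$, and the results extend to operators.

\begin{thm}\label{infinite}
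\leavevmode
\begin{enumerate}
\item Theorem \ref{main} holds on a Hilbert space if $A$ is self-adjoint and $e^A$ is of trace class.
\item Formula \eqref{hurwitzeq} holds on a Hilbert space if $A$ is a self-adjoint Hilbert-Schmidt operator.
\item Theorems \ref{main}, \ref{hurwitz}, and \ref{torus} hold in every von Neumann algebra with a faithful normal tracial state $\tau$, with $\tau$ in place of $\Tr$.
\end{enumerate}
\end{thm}

Our main tool is the sum of those eigenvalues of a product $YH$ that lie in a half-plane. For $Y=(zI-B)^{-1}$ with $B$ Hermitian, this sum was used as a Herglotz function of $z$ by Dinh, Le, and Vuong \cite[Lemma 3.2]{DLV} and in \cite[Section 3]{PRT}. Selecting eigenvalues in this way goes back to Stahl's proof, and the use of Sylvester's law in Proposition \ref{layers} is close to \cite[Section 4]{PRT}. What is new here is that $Y$ ranges over all accretive matrices, together with the resulting inequality of Proposition \ref{key}. The proof of Theorem \ref{two} combines Theorem \ref{stahl} with a wandering subspace argument adapted from the model theory of Agler and Young \cite{AY}. That argument is a relative, for measures, of the Helton-Vinnikov theorem \cite{HV}.

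Section \ref{prelim} collects standard facts and two examples. The accretive inequality is derived in Section \ref{derivation}, and the theorems above are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

We write $\Re Y=(Y+Y^*)/2$, and we call $Y$ \emph{accretive} if $\Re Y$ is positive definite. An accretive matrix is invertible, and its inverse is accretive. The accretive matrices form a convex domain. A holomorphic function on this domain is determined by its values on the positive definite matrices.

\begin{lem}\label{cayley}
If $\|C\|<1$, then $I-C$ is accretive and $\Re (I-C)^{-1}\ge\frac12I$.
\end{lem}
\begin{proof}
The first claim is clear. For $X=I-C$, we have $X+X^*-X^*X=I-C^*C\ge0$. Now multiply by $(X^{-1})^*$ on the left and by $X^{-1}$ on the right.
\end{proof}

We need two classical facts about functions with positive real part. The second is due to Herglotz for $d=1$, and to Kor\'anyi and Puk\'anszky \cite{KP} in general.

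\begin{lem}\label{julia}
Let $g$ be holomorphic with $\Re g\ge0$ on the half-plane $\Re w>0$. If $g(w)/w\to\kappa$ as $w\to+\infty$ along the real axis, then $\Re g(w)\ge\kappa\Re w$.
\end{lem}
\begin{proof}
In the Herglotz representation of $g$, the coefficient of $w$ is $\kappa$, and the remaining terms have nonnegative real part.
\end{proof}

\begin{lem}\label{herglotz}
Let $h(z)=\sum h_\alpha z^\alpha$ be holomorphic on the open unit polydisc in $\C^d$. If $h_0$ is real and $\Re h\ge h_0/2$, then there is a positive measure $\sigma$ on $\T^d$ with $h_\alpha=\int\zeta^\alpha\,d\sigma$ for all $\alpha$.
\end{lem}
\begin{proof}
For $0<\rho<1$, the density $2\Re h(\rho\bar\zeta)-h_0$ with respect to normalized Haar measure is nonnegative, and its $\alpha$-th moment is $\rho^{|\alpha|}h_\alpha$. Take a weak limit point as $\rho\to1$.
\end{proof}

For $k\ge1$, Duhamel's formula shows that the coefficient of $\varepsilon^k$ in $\Tr e^{M+\varepsilon D}$ is
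\begin{equation}\label{dyson}
\frac1k\int_{\substack{s_1+\cdots+s_k=1\\ s_i\ge0}}\Tr\bigl[De^{s_1M}\cdots De^{s_kM}\bigr]\,ds_1\cdots ds_{k-1}.
\end{equation}
The following example shows that the most direct extensions of Theorem \ref{stahl} are false.

\begin{prop}\label{example}
There is a $3\times3$ real symmetric matrix $A$ with the following properties.
\begin{enumerate}
\item The function $\Tr e^{A+sE_{11}+tE_{22}}$ is not the Laplace transform of a positive measure on $\R^2$.
\item For the normal matrix $B=E_{11}+iE_{22}$, no positive measure $\mu$ on the numerical range of $B$ satisfies $\Tr e^{A+tB}=\int e^{tw}\,d\mu(w)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A$ have zero diagonal, $A_{13}=A_{23}=\varepsilon$, and $A_{12}=-\varepsilon^2/4$. Then $(e^{uA})_{12}=\frac{\varepsilon^2}{4}u(2u-1)+O(\varepsilon^3)$. By \eqref{dyson}, the mixed derivative at the origin of the function in (1) is
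\[ \kappa=\int_0^1(e^{uA})_{12}\,(e^{(1-u)A})_{21}\,du=-\frac{\varepsilon^4}{480}+O(\varepsilon^5), \]
which is negative for small $\varepsilon>0$. By Theorem \ref{stahl}, a measure as in (1) would have both marginals supported in $[0,1]$, and this would force $\kappa\ge0$. In (2), the numerical range is the triangle with vertices $0,1,i$, where $\Im w^2\ge0$. However, differentiating twice at $t=0$ gives $\Im\int w^2\,d\mu=2\kappa<0$.
\end{proof}

The polynomial statement fails for three letters in every multidegree. The case $j=k=l=1$ appears in \cite{SW}.

\begin{prop}
For all $j,k,l\ge1$, there are $2\times2$ positive semidefinite matrices $A,B,C$ for which the coefficient of $x^jy^kz^l$ in $\Tr[(xA+yB+zC)^{j+k+l}]$ is negative.
\end{prop}
\begin{proof}
Take the matrices $vv^*$ for $v=(1,0)$, $(\varepsilon l,1)$, and $(-\varepsilon k,1)$. A word has trace $O(\varepsilon^4)$ unless its letters $A$ are cyclically consecutive. The remaining words are the rotations of $A^jW$, with $W$ a word in $B$ and $C$. Up to $O(\varepsilon^4)$, the trace of $A^jW$ is the product of the first coordinates of the vectors belonging to the first and last letters of $W$. The sum of these products over $W$ is a positive multiple of
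\[ \varepsilon^2\bigl[l^2k(k-1)+k^2l(l-1)-2k^2l^2\bigr]=-\varepsilon^2kl(k+l). \qedhere\]
\end{proof}

\section{Derivation of the Accretive Inequality}\label{derivation}

Let $H$ be an invertible Hermitian matrix, and let $Y$ be accretive. We begin with a form of the inertia theorem of Ostrowski and Schneider \cite{OS}.

\begin{lem}\label{inertia}
The spectrum of $YH$ misses the imaginary axis. It lies in the right half-plane if $H>0$, and in the left half-plane if $H<0$.
\end{lem}
\begin{proof}
The matrix $YH$ is invertible. For $\lambda\ne0$, we have
\[ YH-\lambda I=-\lambda Y(Y^{-1}-\lambda^{-1}H). \]
If $(\Re\lambda^{-1})H\le0$, then the last factor is accretive, and so $YH-\lambda I$ is invertible. This covers all three claims.
\end{proof}

Define $\Phi_H(Y)$ to be the sum, with multiplicity, of the eigenvalues of $YH$ that have positive real part. Thus $\Phi_H(Y)=\Tr[YHE]$, where $E$ is the Riesz idempotent of $YH$ for the right half-plane. By Lemma \ref{inertia}, the function $\Phi_H(Y)$ is holomorphic in $Y$ and jointly continuous in $H$ and $Y$. It is positively homogeneous of degree one in $Y$, it vanishes when $H<0$, and it satisfies
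\begin{equation}\label{basic}
\Re\Phi_H(Y)\ge0,\qquad |\Phi_H(Y)|\le n\|Y\|\|H\|,\qquad \Phi_H(Y)-\Phi_{-H}(Y)=\Tr[YH].
\end{equation}
The first of these properties can be improved by using homogeneity.

\begin{prop}\label{key}
If $T$ is positive definite and $\Re Y\ge T$, then
\[ \Re\Phi_H(Y)\ge\Phi_H(T). \]
\end{prop}
\begin{proof}
For $\Re w>0$, the matrix $wT+Y-T$ is accretive. Hence $g(w)=\Phi_H(wT+Y-T)$ is holomorphic there, with $\Re g\ge0$. For real $w\to+\infty$,
\[ g(w)/w=\Phi_H\bigl(T+(Y-T)/w\bigr)\longrightarrow\Phi_H(T). \]
Apply Lemma \ref{julia} at $w=1$.
\end{proof}

\begin{cor}\label{circle}
If $B$ is a contraction, then there is a unique positive measure $\omega_H$ on $\T$ such that
\[ \Phi_H\bigl((I-zB)^{-1}\bigr)=\sum_{k\ge0}z^k\int\zeta^k\,d\omega_H(\zeta),\qquad |z|<1. \]
It depends weakly continuously on $H$, and its mass $\Phi_H(I)$ is the trace of the positive part of $H$.
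\end{cor}
\begin{proof}
By Lemma \ref{cayley} and Proposition \ref{key}, the left-hand side has real part at least $\frac12\Phi_H(I)$. Lemma \ref{herglotz} therefore gives the measure. A positive measure on $\T$ is determined by its moments of nonnegative order, and these are continuous in $H$ by Cauchy's formula.
\end{proof}

We now relate $\Phi$ to the exponential. For Hermitian $A$ and real $a$, we abbreviate $A-aI$ to $A-a$. The finitely many $a$ for which this matrix is singular play no role in the integrals below.

\begin{prop}\label{layers}
If $A$ is Hermitian, $X$ is accretive, and $\beta>0$, then
\begin{equation}\label{layereq}
\int_0^\infty\Tr e^{\beta A-uX}\,du=\beta^2\int_{\R}e^{\beta a}\,\Phi_{A-a}(X^{-1})\,da.
\end{equation}
\end{prop}
\begin{proof}
If $\Re X\ge\delta I$, then $\|e^{\beta A-uX}\|\le e^{\beta\|A\|-u\delta}$. The integrand on the right vanishes for $a>\lambda_{\max}(A)$ and is controlled by \eqref{basic}. Both sides are therefore holomorphic in $X$, and we may assume that $X$ is positive definite.

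In this case, $X^{-1}(A-a)$ is similar to the Hermitian matrix $X^{-1/2}(A-a)X^{-1/2}$. Let $n_+$ denote the number of positive eigenvalues. Sylvester's law of inertia gives
\[ \Phi_{A-a}(X^{-1})=\int_0^\infty n_+\bigl(X^{-1/2}(A-a)X^{-1/2}-u\bigr)\,du=\int_0^\infty n_+(A-uX-a)\,du. \]
For any Hermitian $M$, we have $\int_\R e^{\beta a}n_+(M-a)\,da=\beta^{-1}\Tr e^{\beta M}$. By Tonelli's theorem, the right-hand side of \eqref{layereq} equals $\beta\int_0^\infty\Tr e^{\beta A-\beta uX}\,du$. Rescaling $u$ finishes the proof.
\end{proof}

Integrating Proposition \ref{key}, with $T^{-1}$ in place of $T$, gives the main inequality.

\begin{thm}\label{accretive}
Let $A$ be Hermitian, $X$ accretive, and $T$ positive definite. If $\Re X^{-1}\ge T^{-1}$, then
\[ \Re\int_0^\infty\Tr e^{A-uX}\,du\ \ge\ \int_0^\infty\Tr e^{A-uT}\,du. \]
\end{thm}

\section{Proofs of the Main Theorems}\label{proofs}

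We first treat the results that follow from the accretive inequality.

\begin{proof}[Proof of Theorems \ref{main} and \ref{torus}]
Write $\Tr e^{A+\sum t_iB_i}=\sum c_\alpha t^\alpha$. For $z$ in the open unit polydisc, the matrix $C=\sum z_iB_i$ has norm less than $1$. Set
\[ h(z)=\int_0^\infty\Tr e^{A-u(I-C)}\,du=\int_0^\infty e^{-u}\,\Tr e^{A+uC}\,du. \]
This function is holomorphic. Differentiating under the integral at $z=0$ shows that its Taylor coefficients are $|\alpha|!\,c_\alpha$. By Lemma \ref{cayley}, Theorem \ref{accretive} applies with $X=I-C$ and $T=2I$, and it gives
\[ \Re h(z)\ge\tfrac12\Tr e^A=\tfrac12h(0). \]
Lemma \ref{herglotz} now proves Theorem \ref{torus}. Theorem \ref{main} is the case $d=1$; there, the measure is unique because its moments are prescribed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toeplitz}]
We have $m_k=\int\zeta^k\,d\mu$ for all integers $k$, and the first two claims follow. By Carath\'eodory's theorem on convex hulls, some finitely supported positive measure $\sum w_j\delta_{\zeta_j}$ on $\T$ has the same moments of orders $0,\ldots,N$. Take the diagonal matrices with entries $\log w_j$ and $\zeta_j$.
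\end{proof}

\begin{proof}[Proof of Theorem \ref{hurwitz}]
Set $p_{r,k}=\binom{r+k}{k}^{-1}\Tr S_{r+k,k}(A,B)$. Then $|p_{r,k}|\le n\|A\|^r$, and
\[ \Tr e^{\beta A+tB}=\sum_{r,k\ge0}\frac{\beta^rt^k}{r!\,k!}\,p_{r,k}. \]
Let $\ell_k^+(a)$ and $\ell_k^-(a)$ be the $k$-th moments of the measures $\omega_{A-a}$ and $\omega_{a-A}$ of Corollary \ref{circle}. Put $X=I-zB$ in \eqref{layereq} and compare coefficients of $z^k$. The result is
\begin{equation}\label{moments}
\int_\R e^{\beta a}\ell_k^+(a)\,da=\sum_{r\ge0}\frac{\beta^{r-2}}{r!}\,p_{r,k},\qquad\beta>0.
\end{equation}
The last identity in \eqref{basic} gives $\ell_k^+(a)-\ell_k^-(a)=\Tr[B^k(A-a)]=p_{1,k}-ap_{0,k}$. Consequently,
\[ \int_{-\infty}^0e^{\beta a}\bigl(\ell_k^+(a)-\ell_k^-(a)\bigr)\,da=\frac{p_{1,k}}{\beta}+\frac{p_{0,k}}{\beta^2}. \]
These are precisely the terms with $r=1$ and $r=0$ in \eqref{moments}.

Define a positive measure by
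\[ d\nu(a,\zeta)=\begin{cases}d\omega_{A-a}(\zeta)\,da,& a>0,\\ d\omega_{a-A}(\zeta)\,da,& a<0.\end{cases} \]
It is finite, and it is supported on $J\times\T$ because $\omega_H=0$ for $H<0$. Subtracting the two integral identities gives
\[ \int e^{\beta a}\zeta^k\,d\nu=\sum_{r\ge2}\frac{\beta^{r-2}}{r!}\,p_{r,k}. \]
Expanding in $\beta$, we obtain $p_{r,k}=r(r-1)\int a^{r-2}\zeta^k\,d\nu$ for $r\ge2$. This is \eqref{hurwitzeq} with $m=r+k$, and the case $m=2$, $k=0$ gives the mass. Multiplying \eqref{hurwitzeq} by $t^k$ and summing over $k$ gives the trace formula for $f(x)=x^m$. For $f$ of degree at most one, both sides vanish.
\end{proof}

Next, we construct the representation for two couplings.

\begin{proof}[Proof of Theorem \ref{two}]
For $0\le\theta\le\pi$, let $B_\theta=B_1\cos\theta+B_2\sin\theta$, and let $\mu_\theta$ be the measure given by Theorem \ref{stahl} for $A$ and $B_\theta$. By \eqref{dyson}, its $k$-th moment $m_k(\theta)$ is a homogeneous polynomial of degree $k$ in $\cos\theta$ and $\sin\theta$. In particular, $\mu_\theta$ is weakly continuous in $\theta$, and $e^{ik\theta}m_k(\theta)$ is a polynomial in $e^{2i\theta}$.

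Define $d\sigma=d\mu_\theta(x)\,d\theta/\pi$ on $[0,\pi]\times\R$, and consider the bounded functions
\[ z=e^{2i\theta},\qquad u=e^{i\theta}x. \]
They satisfy $\bar uz=u$. Let $\mathcal M$ be the closure in $L^2(\sigma)$ of the polynomials in $z$ and $u$, and let $\mathcal E=\mathcal M\ominus z\mathcal M$. The constant function $\xi=1$ lies in $\mathcal E$, because for $j,k\ge0$,
\[ \ip{z^{j+1}u^k}{1}=\frac1\pi\int_0^\pi e^{2i(j+1)\theta}\,e^{ik\theta}m_k(\theta)\,d\theta=0. \]

For $e\in\mathcal E$ and $f\in\mathcal M$, we have $\ip{ue}{z^2f}=\ip{e}{zuf}=0$. Thus $ue$ lies in $\mathcal M\ominus z^2\mathcal M=\mathcal E\oplus z\mathcal E$, and we may write $ue=T_0e+zT_1e$ with bounded operators $T_0,T_1$ on $\mathcal E$. For $e,e'\in\mathcal E$,
\[ \ip{T_1e}{e'}=\ip{ue}{ze'}=\ip{e}{ue'}=\ip{e}{T_0e'}, \]
so $T_1=T_0^*$. Set $X_1=T_0+T_0^*$ and $X_2=i(T_0^*-T_0)$, and let
\[ X_\theta=X_1\cos\theta+X_2\sin\theta=e^{-i\theta}T_0+e^{i\theta}T_0^*. \]
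We have shown that $xe=e^{-i\theta}T_0e+e^{i\theta}T_0^*e$ as functions. By induction, if $X_\theta^k=\sum_je^{ij\theta}C_{k,j}$, then $x^ke=\sum_je^{ij\theta}C_{k,j}e$.

The spaces $z^j\mathcal E$, $j\in\mathbb Z$, are mutually orthogonal. Taking Fourier coefficients in $\theta$, we see that $\int e\,\overline{e'}\,d\mu_\theta=\ip{e}{e'}$ for almost every $\theta$. It follows that, for each $e\in\mathcal E$ and $k\ge0$,
\begin{equation}\label{model}
\int x^k\,|e(\theta,x)|^2\,d\mu_\theta(x)=\ip{X_\theta^ke}{e}\qquad\text{for almost every }\theta.
\end{equation}
With $e=\xi$, this gives $m_k(\theta)=\ip{X_\theta^k\xi}{\xi}$, for all $\theta$ by continuity. Hence the required identity holds for real $t_1,t_2$, and then for complex $t_1,t_2$ by analyticity. With $k=0$ and $k=1$, equation \eqref{model} and the support of $\mu_\theta$ give
\[ \lambda_{\min}(B_\theta)I\le X_\theta\le\lambda_{\max}(B_\theta)I \]
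for all $\theta$, again by continuity. This is the final assertion of the theorem.
\end{proof}

The obstruction for three couplings rests on the following lemma. Let $P$ be an operator on a Hilbert space with $0\le P\le I$. For $p=(x,y)\in(0,\infty)^2$, put $H_p=xP+y(I-P)$. We say that a family of vectors $(W_p)$ has \emph{type} $k\ge1$ if, for every fixed $p$, the function
\[ q=(x',y')\longmapsto\ip{W_p}{H_qW_q} \]
is a linear combination of $(x')^{-k}$ and $(y')^{-k}$.

\begin{lem}\label{type}
Let $(W_p)$ have type $k$, and set $g(x,y)=\ip{H_pW_p}{W_p}$.
\begin{enumerate}
\item If $g$ is a constant multiple of $x^{-2k-1}$, then $W_p=x^{-k-1}\alpha$ for a vector $\alpha$ with $P\alpha=\alpha$. If $g$ is a constant multiple of $y^{-2k-1}$, then $W_p=y^{-k-1}\alpha$ with $P\alpha=0$.
\item If $k=2$, then $g$ is not the function $6(x+y)(x^2+y^2)/(x^4y^4)$.
\end{enumerate}
\end{lem}
\begin{proof}
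Let $\mathcal K$ be the closed span of the $W_p$, and let $K_p$ be the compression of $H_p$ to $\mathcal K$. Choose $\alpha,\alpha'\in\mathcal K$ so that
\[ K_pW_p=x^{-k}\alpha+y^{-k}\alpha' \]
at the two points $p=(1,1)$ and $p=(1,2)$. By the definition of type, the difference of the two sides is then orthogonal to $\mathcal K$ for every $p$. So the equation holds identically, and
\begin{equation}\label{gform}
g(x,y)=\bigl\|K_p^{-1/2}(x^{-k}\alpha+y^{-k}\alpha')\bigr\|^2.
\end{equation}

(1) Suppose that $g$ is a multiple of $x^{-2k-1}$. For $x=1$ and $y\le1$, we have $K_p\le I$, and so $\|\alpha+y^{-k}\alpha'\|$ stays bounded as $y\to0$. Thus $\alpha'=0$, and $\ip{K_{(1,y)}^{-1}\alpha}{\alpha}$ is independent of $y$. Differentiating at $y=1$ gives $\ip{(I-P)\alpha}{\alpha}=0$. Therefore $P\alpha=\alpha$ and $W_p=x^{-k-1}\alpha$. The other case is symmetric.

(2) Suppose otherwise, and take $y=1$ and $0<x\le1$. By \eqref{gform},
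\[ \bigl\|K_p^{-1/2}(\alpha+x^2\alpha')\bigr\|=\sqrt{6(1+x)(1+x^2)}. \]
Since $K_p\ge xI$, we have $\|x^2K_p^{-1/2}\alpha'\|\le x^{3/2}\|\alpha'\|$. Hence, as $x\to0$,
\[ \|K_p^{-1/2}\alpha\|=\sqrt6\,\bigl(1+\tfrac x2\bigr)+O(x^{3/2}). \]
But $K_p$ increases with $x$, so the left-hand side is nonincreasing in $x$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that a representation exists for each $L$ in a sequence tending to infinity. For $p=(x,y)\in(0,\infty)^2$ and $c\in\R^2$, set
\begin{align*}
M_p&=xB_1+y(I-B_1),& D&=\sqrt L\,(c_1B_2+c_2B_3),\\
H_p&=xX_1+y(I-X_1),& C&=\sqrt L\,(c_1X_2+c_2X_3).
\end{align*}
The representation gives $\Tr e^{A-uM_p+u\varepsilon D}=\ip{e^{-uH_p+u\varepsilon C}\xi}{\xi}$. Integrating over $u>0$, we find that, for small real $\varepsilon$,
\begin{equation}\label{resolvent}
\int_0^\infty\Tr e^{A-uM_p+u\varepsilon D}\,du=\ip{(H_p-\varepsilon C)^{-1}\xi}{\xi}.
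\end{equation}
Let $\gamma_k$ be the coefficient of $\varepsilon^k$ in \eqref{resolvent}, and define
\[ V_j(p)=(H_p^{-1}C)^jH_p^{-1}\xi. \]
This vector is a homogeneous polynomial of degree $j$ in $c$. Since $C$ is self-adjoint and $H_pV_{j+1}(p)=CV_j(p)$, we have
\begin{align}
\ip{H_pV_j(p)}{V_j(p)}&=\gamma_{2j},\label{rel1}\\
\ip{V_j(p)}{H_qV_j(q)}&=\ip{H_pV_{j+1}(p)}{V_{j-1}(q)},\qquad j\ge1.\label{rel2}
\end{align}

We now compute the limit of $\gamma_{2j}$ from the left-hand side of \eqref{resolvent}. First, $\gamma_0=x^{-1}+(1+e^{-L})y^{-1}$. Next, $D$ interchanges the span of the first two basis vectors with the span of the third. Put $\varphi(v)=c_1^2e^{-vx}+c_2^2e^{-vy}$. For $j\ge1$, formula \eqref{dyson} gives
\[ \gamma_{2j}=\frac1j\int_0^\infty u^{2j}\int_{\substack{\sum(s_i+t_i)=1\\ s_i,t_i\ge0}}\ \prod_{i=1}^jLe^{-t_i(L+uy)}\varphi(us_i)\,ds\,dt\,du. \]
The inner integral is at most $(c_1^2+c_2^2)^je^{-u\min(x,y)}$. As $L\to\infty$, it tends to the integral of $\prod_i\varphi(us_i)$ over the simplex $s_1+\cdots+s_j=1$. By dominated convergence, every $\gamma_{2j}$ has a finite limit. The first three limits are
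\begin{equation}\label{limits}
\begin{split}
\gamma_0&\to\frac1x+\frac1y,\qquad\qquad \gamma_2\to\frac{2c_1^2}{x^3}+\frac{2c_2^2}{y^3},\\
\gamma_4&\to\frac{12c_1^4}{x^5}+\frac{12c_2^4}{y^5}+c_1^2c_2^2\,\frac{6(x+y)(x^2+y^2)}{x^4y^4}.
\end{split}
\end{equation}
The last term here is $24c_1^2c_2^2\int_0^1(sx+(1-s)y)^{-5}\,ds$.

Since $H_p\ge\min(x,y)I$, equation \eqref{rel1} shows that each $V_j(p)$ is bounded as $L\to\infty$, for fixed $p$ and $c$. The same is then true of its coefficients as a polynomial in $c$. We pass to an ultraproduct of the Hilbert spaces and keep the same notation. The operators $X_1$ define an operator $P$ with $0\le P\le I$. The equation $H_pV_0(p)=\xi$ and the relations \eqref{rel1} and \eqref{rel2} remain valid, with each $\gamma_{2j}$ replaced by its limit. The operator $C$ is no longer needed.

By \eqref{limits}, the spectral measure of $P$ for the vector $\xi$ is $\delta_0+\delta_1$. Hence $V_0(p)=x^{-1}\xi_1+y^{-1}\xi_0$ for fixed vectors $\xi_1,\xi_0$. By \eqref{rel2}, the family $V_1$ has type $1$ for each $c$. Applying Lemma \ref{type}(1) with $c=(1,0)$ and $c=(0,1)$, we obtain
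\[ V_1(p)=c_1x^{-2}\eta_1+c_2y^{-2}\eta_2 \]
for fixed vectors $\eta_1,\eta_2$. By \eqref{rel2} again, the family $V_2$ has type $2$ for each $c$. A second application of Lemma \ref{type}(1) gives
\[ V_2(p)=c_1^2x^{-3}\alpha_1+c_1c_2W_p+c_2^2y^{-3}\alpha_2,\qquad P\alpha_1=\alpha_1,\quad P\alpha_2=0, \]
for some family $(W_p)$.

In particular, $\ip{\alpha_1}{H_q\alpha_2}=0$. The coefficient of $c_1^2c_2^2$ in $\ip{V_2(p)}{H_qV_2(q)}$ is therefore $\ip{W_p}{H_qW_q}$. It follows that $(W_p)$ has type $2$. By \eqref{rel1} and \eqref{limits}, it also satisfies
\[ \ip{H_pW_p}{W_p}=\frac{6(x+y)(x^2+y^2)}{x^4y^4}. \]
This contradicts Lemma \ref{type}(2).
\end{proof}

It remains to pass from matrices to operators. We use repeatedly that a sequence of positive measures of bounded mass on a compact set has a weakly convergent subsequence.

\begin{proof}[Proof of Theorem \ref{infinite}]
(1) Let $P_N$ be the projection onto the span of the first $N$ vectors of an orthonormal eigenbasis of $A$. The operator $e^{A+tB}$ is the sum of its Dyson series, which converges in trace norm; see \cite{Zag}. Thus the Taylor coefficients of its trace are given by \eqref{dyson}. For $0<s\le1$, we have $P_Ne^{sA}\to e^{sA}$ in the Schatten class of index $1/s$. H\"older's inequality bounds the integrand in \eqref{dyson} by $\Tr e^A$, and the same bound holds for the compressions of $A$ and $B$ to the range of $P_N$. So each Taylor coefficient is the limit of the corresponding coefficients for the compressions. Apply Theorem \ref{main} to the compressions and take a weak limit point.

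(2) Choose finite rank projections $P_N$ that commute with $A$ and converge strongly to $I$ on the separable reducing subspace for $A$ and $B$ generated by the range of $A$. Every word containing $A$ vanishes on the complement of this subspace. We have $P_NA\to A$ in the Hilbert-Schmidt norm, while $P_NBP_N$ and its adjoint converge strongly on the subspace. Every word with at least two letters $A$ therefore converges in trace norm. Apply Theorem \ref{hurwitz} to the compressions and take a weak limit point.

(3) By norm approximation and weak compactness, we may assume that $A$ has finite spectrum. Then $A-a$ is invertible for all but finitely many $a$. An element $Y$ is now called accretive if $\Re Y\ge\delta I$ for some $\delta>0$. Lemmas \ref{cayley} and \ref{inertia} hold with the same proofs. Define $\Phi_H(Y)=\tau(YHE)$, where $E$ is the Riesz idempotent. Two facts about matrices must be replaced; for both we follow \cite{PRT}.

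The first is \eqref{basic}. Let $Q$ be the projection onto the range of $E$, and let $R=QYHQ$. Then $\Phi_H(Y)=\tau(R)$, so that $|\Phi_H(Y)|\le\|Y\|\|H\|$. In the corner determined by $Q$, the spectrum of $R$ lies in the open right half-plane. Hence $V=\int_0^\infty e^{-sR^*}e^{-sR}\,ds$ is positive and invertible in this corner, and $R^*V+VR=Q$. Multiplying by $V^{-1}$ and taking traces gives $2\Re\tau(R)=\tau(V^{-1})\ge0$. The last identity in \eqref{basic} holds because the two Riesz idempotents sum to $I$.

The second is Sylvester's law. Let $n_+(M)=\tau(1_{(0,\infty)}(M))$. Then $n_+(S^*MS)=n_+(M)$ for self-adjoint $M$ and invertible $S$; see \cite[Section 4]{PRT}. Indeed, for $\varepsilon>0$, the form of $S^*MS$ is strictly positive on the image under $S^{-1}$ of the spectral subspace of $M$ for $[\varepsilon,\infty)$. This image has trivial intersection with the nonpositive spectral subspace of $S^*MS$, and its projection has trace $\tau(1_{[\varepsilon,\infty)}(M))$. Letting $\varepsilon\to0$ gives one inequality, and the other follows by symmetry.

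With these replacements, the arguments of Section \ref{derivation} and the proofs of Theorems \ref{main}, \ref{hurwitz}, and \ref{torus} apply unchanged.
\end{proof}

\end{document}
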